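\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Scattering a pulse from a multiport chaotic cavity: The exact crossover law and the absence of a final exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The power returned by a single lossless chaotic cavity follows the algebraic decay of the ensemble average only for a limited time. We solve this problem at long times in the Random Coupling Model, for any number $M$ of ports, any port impedance, and with ($\beta=1$) or without ($\beta=2$) time reversal symmetry. Neither weak coupling nor independence of the modes is assumed. For a pulse spanning $N$ modes, we prove that self-averaging holds if and only if the time is much shorter than $N^{2/\beta M}$ Heisenberg times. At the crossover we find the limiting distributions of both the smoothed power and the instantaneous field. The later decay is not exponential. A Gaussian pulse gives a stretched exponential with exponent $\beta M/(\beta M+1)$ and a Weibull distributed coefficient. A Lorentzian spectrum gives the power law $t^{-2-\beta M}$, which is steeper than the average, with a L\'evy distributed coefficient.
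\end{abstract}

\maketitle

\section{Introduction}

A short burst of sound, microwaves or matter waves sent into an enclosure comes back as a long ringing signal. If the wavelength is small and the rays are chaotic, this signal depends sensitively on the shape of the walls, and a statistical description is appropriate. Random matrix theory supplies one. In its impedance form it is called the Random Coupling Model (RCM) \cite{Zheng}.

Ensemble averages in this theory are well understood \cite{Review}. The mean scattered power decays algebraically \cite{Dittes,SavinSokolov}, because the distribution of decay rates extends down to zero, and that distribution is known exactly \cite{FS,SFT}. A measurement, however, is made on one cavity with a pulse of finite bandwidth.

Hart, Antonsen and Ott \cite{Hart} studied this situation for one port with time reversal symmetry. They computed the cumulants of the time-smoothed power and concluded that its statistics depend only on the pulse shape and on a normalized time $\tau\propto t/N^2$, where $N$ is the number of excited modes. They described the change at $\tau\sim1$ as a transition to exponential decay. Their derivation finds the poles in a weak coupling approximation, drops the interference terms, treats the decay rates as independent, and regards the number of excited modes as effectively finite.

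The time-domain RCM has since been extended to several ports and compared with experiment \cite{Ma}. The smallest of many decay rates, taken to be independent, appears in the theory of chaotic lasers \cite{MB,SFPB}. Without time reversal symmetry the poles form a determinantal process \cite{FK}, and a Weibull law has been proved for the slowest mode of a truncated Haar unitary matrix \cite{GuiQi}. These results do not give the distribution of the scattered signal, which also depends on the residues, their phases, and the overlapping resonances.

In this paper we obtain that distribution from the model itself, with none of the four approximations above. With $M$ ports and $a=\beta M/2$, the normalized time is $\tau\propto t/N^{1/a}$, and we determine the behavior for small, finite and large $\tau$. The result for finite $\tau$ proves the scaling law of Ref.~\cite{Hart} and extends it to many ports and to the unsmoothed field. The result for large $\tau$ changes the physical picture. The spectral tails of the pulse reach ever slower modes, which take over the signal one after another, so no final decay rate is attained.

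Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:modes} we locate the slowly decaying modes and find their joint statistics. Section~\ref{sec:power} derives the four main results, and Sec.~\ref{sec:examples} evaluates them for particular pulses and ports. The longer proofs are in the appendices. All of the work is analytical.

\section{Model}\label{sec:model}

We measure frequency from the carrier in units of the mean mode spacing, so that the Heisenberg time is of order one, and use the time dependence $e^{-i\omega t}$. The frequencies $E_n$ of the closed cavity, called levels, form the unit density sine process of the orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble. Each level carries an independent Gaussian vector $w_n$ with $M$ components, real for $\beta=1$ and circular complex for $\beta=2$, with zero mean and $\langle w_nw_n^\dagger\rangle=1$. The normalized reactance is
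\begin{equation}\label{xi}
\xi(\omega)=\frac1\pi\lim_{L\to\infty}\sum_{|E_n|\le L}\frac{w_nw_n^\dagger}{E_n-\omega}.
\end{equation}
The ports have a constant radiation impedance $R-iX$ in units of the line impedance. Here $R>0$ and $X$ are arbitrary Hermitian matrices, real if $\beta=1$. With $K=X+R^{1/2}\xi R^{1/2}$ and $B=R^{-1/2}(X+i)R^{-1/2}$, the scattering matrix is
\begin{equation}\label{S}
S=(K-i)(K+i)^{-1}=1-2iR^{-1/2}(\xi+B)^{-1}R^{-1/2}.
\end{equation}
For $M=\beta=1$ this is the narrow-band model of Ref.~\cite{Hart}, with no truncation of the spectrum.

Matched ports have the scattering matrix $S_0=(\xi-i)(\xi+i)^{-1}$. With $\rho=(B+i)^{-1}(B-i)$, direct multiplication gives
\begin{equation}\label{mobius}
\xi+B=(B+i)(1-\rho S_0)(1-S_0)^{-1},\qquad
1-\rho\rho^\dagger=4(B+i)^{-1}R^{-1}(B^\dagger-i)^{-1}.
\end{equation}
In particular $\|\rho\|<1$. For one port, $|\rho|$ is the modulus of the radiation reflection coefficient.

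A pulse with spectrum $f(\omega/N)$ enters port $c$. The field and power leaving port $d$, which may equal $c$, are
\begin{equation}\label{V}
V(t)=\int\frac{d\omega}{2\pi}\,S_{dc}(\omega)f(\omega/N)e^{-i\omega t},\qquad P(t)=|V(t)|^2 ,
\end{equation}
with the transform taken in $L^2$ if necessary. We assume that $f\not\equiv0$ is analytic in a strip around the real axis and obeys there
\begin{equation}\label{f}
|f(x)|^2\le C(1+|x|)^{-\alpha}\quad\text{for some }\alpha>1 .
\end{equation}
The bandwidth $N\ge1$ may depend on $t$ in any way. The symbols $C,C_0,C_1,c_0,c_1$ denote positive constants independent of $N$ and of the time and frequency scales introduced below.

To smooth the power we fix a smooth real function $\psi$ with compact support in $(0,\infty)$ and $\int\psi^2=1$, and set
\begin{equation}\label{smooth}
\bar P(t)=\int\psi(s)^2P(st)\,ds,\qquad h(y)=y^2\int\psi(s)^2e^{-ys}\,ds .
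\end{equation}
By a narrow window we mean that $\psi^2$ is concentrated at $s=1$ after the long time limit has been taken. Then $h(y)\to y^2e^{-y}$.

Let $\xi_n(\omega)$ be the sum \eqref{xi} with level $n$ omitted. The level (Palm) average $\langle\cdot\rangle_{\rm lev}$ of a quantity is the mean of its sum over the levels in a unit interval. Under this average $w_n$ is Gaussian and independent of $\xi_n$.

Appendix~\ref{app:xi} establishes three properties of the model. First, $\xi$ is a well-defined meromorphic function, stationary and ergodic under frequency shifts. Second, for each real $\theta$ the whole random function
\begin{equation}\label{rot}
\xi^\theta=(\xi\cos\theta+\sin\theta)(\cos\theta-\xi\sin\theta)^{-1}
\end{equation}
has the same distribution as $\xi$. This rotation multiplies $S_0$ by $e^{2i\theta}$. Third, under the level average the matrix $A=\xi_n(E_n)$ has density
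\begin{equation}\label{palm}
\text{const}\times\det(1+A^2)^{-a-1},\qquad a=\beta M/2 .
\end{equation}
For $M=\beta=1$, Eq.~\eqref{palm} is the cosine law of Ref.~\cite{Hart}.

\section{Finding the Slowly Decaying Modes}\label{sec:modes}

We first attach a nominal decay rate to every level, and then compare it with the exact poles. Put $v_n=R^{1/2}w_n/\sqrt\pi$ and $K_n=X+R^{1/2}\xi_n(E_n)R^{1/2}$. Define a shift $\delta_n$, a rate $\gamma_n$, a unit vector $u_n$ and a unitary matrix $U_n$ by
\begin{equation}\label{nominal}
\delta_n-i\gamma_n=v_n^\dagger(K_n+i)^{-1}v_n,\quad
u_n=\frac{(1+K_n^2)^{-1/2}v_n}{\sqrt{\gamma_n}},\quad
U_n=\frac{(1+K_n^2)^{1/2}}{K_n+i}.
\end{equation}
At fixed $\xi_n$, a linear change of variables followed by polar coordinates turns the Gaussian distribution of $w_n$ into
\begin{equation}\label{polar}
\frac{(\beta\pi/2)^a}{\Gamma(a+1)}\left[\frac{\det(1+K_n^2)}{\det R}\right]^{\beta/2}e^{-\beta|w_n|^2/2}\,d(\gamma_n^a)\,du_n ,
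\end{equation}
where $du_n$ is the uniform probability measure on the real or complex unit sphere. Let $P_0$ be the level average of the factors in front of the exponential. The density of levels with $\gamma_n<\gamma$ is then at most $P_0\gamma^a$, and is asymptotic to it as $\gamma\to0$.

To evaluate $P_0$, write $S_0=(A-i)(A+i)^{-1}$. Equation~\eqref{palm} is Dyson's circular ensemble of size $M$ weighted by $\det(1+A^2)^{-\beta/2}=2^{-2a}|\det(1-S_0)|^\beta$. The circular average of $|\det(1-S_0)|^\beta$ is $\mathcal Z_{M+1}/\mathcal Z_M$, where $\mathcal Z_M=\Gamma(1+\beta M/2)/\Gamma(1+\beta/2)^M$ is Dyson's normalization integral \cite{Forrester}. Also, by Eq.~\eqref{mobius},
\[
\frac{\det(1+K_n^2)}{\det R\,\det(1+A^2)}=\frac{|\det(1-\rho S_0)|^2}{\det(1-\rho\rho^\dagger)} .
\]
Combining these facts gives
\begin{equation}\label{P0}
P_0=\frac{(2\pi\beta)^a\,\Gamma(1+\beta/2)}{\Gamma(1+a+\beta/2)}\;
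\frac{\langle|\det(1-\rho S_0)|^\beta\rangle_{\rm circ}}{\det(1-\rho\rho^\dagger)^{\beta/2}} .
\end{equation}
For $M=\beta=1$ this is the elliptic integral of Ref.~\cite{Hart}.

A small $w_n$ is not the only possible cause of a slow mode. Several close, strongly coupled levels can also interfere to trap a wave, and we must show that this is rarer. Call level $n$ \emph{$\Lambda$-clean} if $\xi_n$ is analytic with $\|\xi_n\|\le\Lambda$ on $|\omega-E_n|\le1/\Lambda$. Given a small frequency scale $g$, call the level \emph{regular} if it is $g^{-0.04}$-clean and $|w_n|^2\le g^{0.95}$. Regular levels are at least $g^{0.04}$ apart. Appendix~\ref{app:poles} shows that on the disc $|\omega-E_n|\le g^{0.1}$ around a regular level,
\begin{equation}\label{pole}
S_{dc}(\omega)=\frac{r_n}{\omega-\omega_n}+H_n(\omega),\qquad H_n\text{ analytic},\quad |H_n|\le C,
\end{equation}
where $\operatorname{Im}\omega_n<0$ and
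\begin{equation}\label{poledata}
\omega_n=E_n+\delta_n-i\gamma_n+O(g^{1.8}),\qquad
r_n=-2i\gamma_n(U_nu_nu_n^\dagger U_n)_{dc}+O(g^{1.8}).
\end{equation}

Call a real point $E$ \emph{exceptional} if no regular level lies within $g^{1/2}$ of it, and yet $S$ fails to be analytic with $\|S\|\le C_0$ on $|\omega-E|\le g$. The central estimate, also proved in Appendix~\ref{app:poles}, is that for a suitable $C_0$
\begin{equation}\label{exceptional}
\Pr(E\text{ is exceptional})\le Cg^{1+a+\kappa},\qquad\kappa=0.01 .
\end{equation}
This is smaller, by the factor $g^\kappa$, than the mean number of levels with $|E_n-E|<g$ and $\gamma_n<g$. We divide the real axis into cells of length $g$ and call a cell exceptional if its center is.

To examine the modes that survive for a long time $T$, choose
\begin{equation}\label{scales}
g=T^{-1+\epsilon},\qquad\epsilon=\frac{\kappa}{a+2},\qquad\ell=\frac{(2T)^a}{P_0}.
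\end{equation}
Then $Tg^{1.8}\le T^{-1/2}$ and
\begin{equation}\label{small}
\ell\,T\,g^{1+a+\kappa}=\ell\,T^\epsilon g^{a+\kappa}\to0 .
\end{equation}
The scaled position, rate and amplitude of a level are
\begin{equation}\label{xym}
x_n=E_n/\ell,\qquad y_n=2T\gamma_n,\qquad m_n=-(U_nu_nu_n^\dagger U_n)_{dc}\,e^{-iT(E_n+\delta_n)} .
\end{equation}
Appendix~\ref{app:poisson} proves that, as $T\to\infty$, these points converge in distribution to a Poisson process $\{(x_k,y_k,m_k)\}$ with intensity
\begin{equation}\label{poisson}
dx\;d(y^a)\;\mu(dm).
\end{equation}
Here $\mu$ is the distribution of $e^{i\phi}(Uuu^\dagger U)_{dc}$, with $\phi$, $u$ and $U$ independent. The phase $\phi$ and the vector $u$ are uniform. The matrix $U$ is built as in Eq.~\eqref{nominal} from a background $A$ whose $S_0$ follows the circular ensemble weighted by $|\det(1-\rho S_0)|^\beta$. Almost surely $0<|m|\le1$, and $|m|=1$ for one port.

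Equation~\eqref{polar} gives two further facts that we use repeatedly. The mean measure of $(x_n,y_n,|m_n|)$ is bounded by its limiting value, and its density converges. The part of this density due to nonregular levels tends to zero, because at fixed $(y_n,u_n,\xi_n)$ we have $|w_n|^2=O(1/T)$ and the level is regular for large $T$.

\section{The Statistics of the Scattered Power}\label{sec:power}

The normalized time is
\begin{equation}\label{tau}
\tau=\frac{2t}{(P_0N)^{1/a}} .
\end{equation}
Thus $\tau^{-a}$ is asymptotically the mean number of levels with $2\gamma_nt<1$ in a band of width $N$. Unless stated otherwise we take $T=t$, so that $\ell=N\tau^a$. We write $\Rightarrow$ for convergence in distribution and $O(t^{-\infty})$ for a bound smaller than every power of $1/t$.

\subsection{The Mean and Self-Averaging}

Let $\chi(u)=\int\psi(s)e^{ius}ds/2\pi$. By Plancherel's theorem,
\begin{equation}\label{Y}
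t\bar P(t)=\int\frac{dE}{2\pi}|Y(E)|^2,\qquad
Y(E)=\int d\omega\;t\chi\big(t(E-\omega)\big)\,S_{dc}(\omega)f(\omega/N).
\end{equation}
The kernel $\chi$ decays rapidly, and all its moments vanish because $\psi=0$ near the origin. Put $F(E)=(1+|E|/N)^{-\alpha/2}$. Since $|S_{dc}|\le1$ and $F(\omega)\le F(E)(1+|E-\omega|)^{\alpha/2}$, we always have $|Y|\le CF$. We improve this bound in two regions.

Suppose that $E$ lies outside the exceptional cells and outside the disjoint intervals $I_n=\{|E-E_n|\le2g^{1/2}\}$ around the regular levels. Then $S_{dc}f$ is analytic and $O(F(E))$ on the disc of radius $g/2$ around $E$. Its Taylor polynomials do not contribute to $Y(E)$, and $tg=t^\epsilon$, so $Y(E)=O(t^{-\infty})F(E)$.

If $E\in I_n$, Eq.~\eqref{pole} lets us use the same argument after subtracting $r_nf(\omega_n/N)/(\omega-\omega_n)$. Hence $Y=Y_n+O(t^{-\infty})F$ on $I_n$, where
\[
Y_n(E)=-ir_nf(\omega_n/N)\int dt'\,\psi(t'/t)\,e^{i(E-\omega_n)t'} .
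\]
Integration by parts shows that the integral of $|Y_n|^2$ outside $I_n$ is $O(t^{-\infty})F(E_n)^2$. Over the whole line, Plancherel's theorem gives
\[
t\int\frac{dE}{2\pi}|Y_n|^2=|tr_nf(\omega_n/N)|^2\int\psi(s)^2e^{2ts\operatorname{Im}\omega_n}ds .
\]
We insert Eq.~\eqref{poledata}, and use Cauchy's estimate $|f(\omega_n/N)-f(E_n/N)|\le Cg^{0.95}F(E_n)$. With $\mathcal E$ the union of the exceptional cells, we find
\begin{align}\label{master}
t^2\bar P(t)={}&\sum_{n\ {\rm regular}}\Big[|f(\tau^ax_n)|^2|m_n|^2h(y_n)+O\big(t^{-1/2}F(E_n)^2e^{-c_1y_n}\big)\Big]\nonumber\\
&+O\Big(t\int_{\mathcal E}F^2dE\Big)+N\,O(t^{-\infty}).
\end{align}

By Eqs.~\eqref{exceptional} and \eqref{small}, and the bound on the mean measure, each error term has mean $o(\tau^{-a})$. Restoring the nonregular levels also changes the mean by $o(\tau^{-a})$. Therefore
\begin{equation}\label{Z}
\langle|t^2\bar P-Z|\rangle=o(\tau^{-a}),\qquad Z=\sum_n|f(\tau^ax_n)|^2|m_n|^2h(y_n),
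\end{equation}
and, uniformly in $N\ge1$,
\begin{equation}\label{mean}
\langle\bar P(t)\rangle=[1+o(1)]\;t^{-2}\tau^{-a}\,\langle|m|^2\rangle\int|f|^2dx\int h\,d(y^a).
\end{equation}
This recovers the known decay $t^{-2-\beta M/2}$ \cite{Dittes,SavinSokolov}.

Now let $\tau\to0$, and divide the $x$ axis into blocks of length $L$. Freezing $|f(\tau^ax)|^2$ on each block causes a mean error $O(L\tau^a)\langle Z\rangle$. The block sums of $|m_n|^2h(y_n)$ are nonnegative and identically distributed. Both their distribution and their mean converge to those of the Poisson sum, so they are uniformly integrable. The Poisson sum has relative standard deviation $O(L^{-1/2})$. The triangle inequality then gives $\limsup\langle|Z/\langle Z\rangle-1|\rangle\le CL^{-1/2}$, and $L$ is arbitrary.

If instead $\tau\to\infty$, then with probability at least $1-2\delta L^a$ no level has $|x_n|\le\delta$ and $y_n\le L$. The levels with $|x_n|>\delta$ supply a vanishing fraction of $\langle Z\rangle$. Those with $y_n>L$ supply a fraction that is small for large $L$. Choosing $L$ large and then $\delta$ small completes the proof of our first result.

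\medskip\noindent\textbf{Result 1.} \textit{Let $t\to\infty$. If $\tau\to0$, then $\langle|\bar P/\langle\bar P\rangle-1|\rangle\to0$. If $\tau\to\infty$, then $\bar P/\langle\bar P\rangle\to0$ in probability.}

\subsection{The Crossover}

When $\tau$ has a finite positive limit, the terms of $Z$ outside a large bounded region of the $(x,y)$ plane have uniformly small mean. The Poisson limit \eqref{poisson} therefore applies directly to Eq.~\eqref{Z}.

For the unsmoothed field, suppose that $f$ decays faster than every power in its strip. We keep $T$ general for later use, and put $D=\ell T^\epsilon$. By Eqs.~\eqref{exceptional} and \eqref{small}, with probability tending to one no exceptional cell meets $[-D,D]$, and $\|S\|\le C_0$ within distance $g$ of $\pm D$. In the rectangle $|\operatorname{Re}\omega|\le D$, $-g/2\le\operatorname{Im}\omega\le0$, all poles then belong to regular levels, and there are at most $T^C$ of them.

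We can thus choose a horizontal line, at a depth between $g/4$ and $g/2$, whose distance from every pole is at least a fixed negative power of $T$. On it $|S_{dc}|\le T^C$, by Eq.~\eqref{pole}. Moving the segment $[-D,D]$ of the contour in Eq.~\eqref{V} down to this line gives, for all $t>0$,
\begin{equation}\label{contour}
V(t)=-i\sum_n r_nf(\omega_n/N)e^{-i\omega_nt}+O(T^Ce^{-gt/4})+O\Big(\int_{\mathcal C}|f(\omega/N)|\,|d\omega|\Big).
\end{equation}
Here $\mathcal C$ consists of the two vertical sides and the real half-lines $|\omega|\ge D$. The sum is over the enclosed poles. For large $T$ it includes every regular level in any fixed bounded region of the $(x,y)$ plane.

At the crossover $T=t$, $gt=t^\epsilon$ and $D/N=\tau^at^\epsilon$, so both remainders are $O(t^{-\infty})$. By Eq.~\eqref{poledata}, the $n$th term of $tV(t)$ is
\[
f(\tau^ax_n)\,m_ny_ne^{-y_n/2}+O\big(t^{-1/2}(1+|x_n|)^{-2}e^{-y_n/4}\big).
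\]
The bound on the mean measure again controls the errors and the distant terms. We conclude as follows.

\medskip\noindent\textbf{Result 2.} \textit{Let $t\to\infty$ with $\tau$ tending to a limit in $(0,\infty)$, again called $\tau$. Then, jointly for any finite set of windows,}
\begin{equation}\label{shot}
t^2\bar P(t)\Rightarrow\sum_k|f(\tau^ax_k)|^2|m_k|^2h(y_k).
\end{equation}
\textit{If $f$ decays faster than every power in its strip, then also}
\begin{equation}\label{field}
tV(t)\Rightarrow\sum_kf(\tau^ax_k)\,m_ky_ke^{-y_k/2}.
\end{equation}

The limit \eqref{shot} is not constant, so self-averaging holds only if $\tau\to0$. Campbell's formula gives both distributions explicitly. For $\zeta\ge0$,
\begin{align}
\ln\big\langle e^{-\zeta t^2\bar P}\big\rangle&\to-\tau^{-a}\int dx\int d(y^a)\,\big\langle1-e^{-\zeta|f(x)m|^2h(y)}\big\rangle_\mu,\label{laplace}\\
\ln\big\langle e^{i\zeta t\operatorname{Re}V}\big\rangle&\to-\tau^{-a}\int dx\int d(y^a)\,\big\langle1-J_0\big(\zeta|f(x)m|\,ye^{-y/2}\big)\big\rangle_\mu ,
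\end{align}
and the limiting field is isotropic in the complex plane. For a narrow window, the $j$th cumulant of the limit \eqref{shot} is
\begin{equation}\label{cumulants}
\kappa_j=\tau^{-a}\,\frac{a\,\Gamma(2j+a)}{j^{2j+a}}\,\langle|m|^{2j}\rangle\int|f|^{2j}dx .
\end{equation}
For $M=\beta=1$ the ratios $\kappa_j/\kappa_1^j$ are those of Eq.~(51) in Ref.~\cite{Hart}. The extra factor 2 in Eq.~\eqref{tau} arises because Eq.~(39) of that paper uses $e^{-\gamma t}$ for a power that decays as $e^{-2\gamma t}$.

\subsection{Beyond the Crossover}

Let $\tau\to\infty$. This includes the case of a fixed pulse observed as $t\to\infty$. The answer now depends only on the tails of $f$.

Suppose first that $|x|^{-p}\ln|f(x)|^2\to-1$ as $|x|\to\infty$ in the strip, for some $p>0$. Going further from the carrier gives access to slower modes, but these are more weakly excited. A similar competition produces stretched exponentials in trapping problems \cite{DV}. The two effects balance if we choose
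\begin{equation}\label{sigma}
\sigma=\frac{ap}{1+ap},\qquad\lambda=\tau^\sigma,\qquad T=t/\lambda,\qquad\text{so that}\quad\ell=N\lambda^{1/p}.
\end{equation}
Since $2T=(P_0N)^{1/a}\tau^{1-\sigma}$, we have $T\to\infty$, and $N$, $\lambda$ and $t$ are bounded by powers of $T$.

We apply Eq.~\eqref{contour} at time $st$, with $s>0$ fixed. Here $gt=\lambda T^\epsilon$ and $(D/N)^p=\lambda T^{\epsilon p}$. Both remainders, multiplied by $t$, are therefore eventually smaller than $e^{-L\lambda}$ for any fixed $L$. By Eq.~\eqref{poledata}, the $n$th term of $tV(st)$ has modulus
\begin{equation}\label{term}
\exp\Big[-\frac\lambda2\big(|x_n|^p+sy_n+o(1)\big)\Big],
\end{equation}
uniformly on compact sets where $xym\ne0$. Every term is at most
\[
C\lambda(1+y_n)\exp\Big[-\frac\lambda4\big(|x_n|^p+sy_n\big)+C\lambda T^{-1/2}\Big].
\]

Integrating this bound against $dx\,d(y^a)$ and using Markov's inequality, we see that the terms with $|x_n|^p+sy_n>L$ total less than $e^{-L\lambda/10}$ with probability tending to one. The Poisson process has finitely many points with $|x|^p+sy\le L$. Almost surely they have $xym\neq0$, and the minimum of $|x|^p+sy$ is attained only once. For large $L$ this minimum is below $L/6$ with probability close to one. A single term \eqref{term} then dominates all the others, so there is no cancellation.

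\medskip\noindent\textbf{Result 3.} \textit{Let $|x|^{-p}\ln|f(x)|^2\to-1$ in the strip, and let $\tau\to\infty$ with any $N\ge1$. Then, jointly for any finite set of $s>0$, the instantaneous power obeys}
\begin{equation}\label{stretched}
-\tau^{-\sigma}\ln\big[t^2P(st)\big]\Rightarrow W(s)=\min_k\big(|x_k|^p+sy_k\big).
\end{equation}

The probability that the region $|x|^p+y\le w$ is empty gives the Weibull law
\begin{equation}\label{weibull}
\Pr[W(1)>w]=\exp\left[-\frac{2\,\Gamma(1+a)\,\Gamma(1+1/p)}{\Gamma(1+a+1/p)}\,w^{a+1/p}\right].
\end{equation}
Because $\sigma<1$, exponential decay would make the left side of Eq.~\eqref{stretched} diverge. For a fixed pulse, the cavities whose signal eventually decays exponentially thus have probability zero.

Suppose next that $|x|^\alpha|f(x)|^2\to1$, with $\alpha$ as in Eq.~\eqref{f}. We return to $T=t$ and multiply Eq.~\eqref{master} by $\tau^{a\alpha}$. We have $\tau^{a\alpha}F(\ell x)^2\le|x|^{-\alpha}$, and $\tau^{a\alpha}|f(\tau^ax)|^2\to|x|^{-\alpha}$ locally uniformly for $x\ne0$.

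With probability tending to one, no exceptional cell meets $|x|\le1$. The remaining part of $\mathcal E$ contributes a mean $O(\ell tg^{1+a+\kappa})$, which tends to zero. The last term of Eq.~\eqref{master} is negligible since $N$ and $\tau$ are bounded by powers of $t$. Each term of the sum is at most $C|x|^{-\alpha}e^{-c_1y}$, and $\min(1,|x|^{-\alpha}e^{-c_1y})$ is integrable against $dx\,d(y^a)$. The sum outside a large compact subset of $\{x\ne0\}$ is therefore uniformly small in probability, and the Poisson limit applies.

\medskip\noindent\textbf{Result 4.} \textit{Let $f$ obey Eq.~\eqref{f} with $|x|^\alpha|f(x)|^2\to1$ as $x\to\pm\infty$, and let $\tau\to\infty$ with any $N\ge1$. Then}
\begin{equation}\label{stable}
t^2\tau^{a\alpha}\bar P(t)\Rightarrow Z_\alpha=\sum_k|x_k|^{-\alpha}|m_k|^2h(y_k).
\end{equation}

Integrating over $x$ in Campbell's formula shows that $Z_\alpha$ is a positive stable variable:
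\begin{equation}\label{stablelaplace}
\ln\langle e^{-\zeta Z_\alpha}\rangle=-2\,\Gamma(1-1/\alpha)\,\langle|m|^{2/\alpha}\rangle\,\zeta^{1/\alpha}\int h^{1/\alpha}\,d(y^a).
\end{equation}
A typical cavity decays as $t^{-2-a\alpha}$, while the ensemble average decays as $t^{-2-a}$.

\section{Results for Particular Pulses and Ports}\label{sec:examples}

We begin with the two pulse shapes considered in Ref.~\cite{Hart}. The Gaussian $f(x)=e^{-x^2/2}$ has $p=2$ and $\sigma=\beta M/(\beta M+1)$. For $M=\beta=1$, Eq.~\eqref{weibull} becomes
\begin{equation}\label{gauss}
\Pr\big[t^2P(t)<e^{-w\sqrt\tau}\big]\to e^{-\pi w/2},\qquad w\ge0 .
\end{equation}
The dominant mode lies at a distance of order $N\tau^{1/4}$ from the carrier.

Equation~\eqref{stretched} also explains why such a signal looks exponential over a limited time range. The function $W(s)$ is piecewise linear, and each corner is a change of the dominant mode. The map $(x,y)\mapsto(q^ax,y/q)$ preserves the intensity \eqref{poisson} for every $q>0$, so the corners are stationary in $\ln s$.

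To count them, use the coordinates $w=|x|^p+y$ and $b=y/w$. The intensity is $d\nu(w)$ times a Beta$(a,1/p)$ distribution for $b$, where $e^{-\nu(w)}$ is the right side of Eq.~\eqref{weibull}. A corner in $(1,1+ds)$ requires two points with $0<w_2-w_1<(y_1-y_2)ds$ and no point below them. The mean number of corners per unit of $\ln s$ is therefore
\begin{equation}
\tfrac12\langle|b_1-b_2|\rangle\int_0^\infty w\,\nu'(w)^2e^{-\nu(w)}dw=\tfrac12\Big(a+\frac1p\Big)\langle|b_1-b_2|\rangle .
\end{equation}
In the case of Eq.~\eqref{gauss}, $b$ has the arcsine distribution and this rate is $2/\pi^2$. The dominant mode changes, on average, only once for each factor $e^{\pi^2/2}\approx139$ in time.

The pulse $f(x)=1/(1-ix)$ has a Lorentzian power spectrum, with $\alpha=2$, and its typical decay is $t^{-2-\beta M}$. For $M=\beta=1$ and a narrow window, the right side of Eq.~\eqref{stablelaplace} is $-\pi\sqrt{2\zeta}$. This is the L\'evy distribution,
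\begin{equation}
\Pr\big[t^2\tau\bar P(t)<z\big]\to\operatorname{erfc}\big(\pi/\sqrt{2z}\big).
\end{equation}
The crossover is here from $t^{-5/2}$ to $t^{-3}$. This makes quantitative the observation in Ref.~\cite{Hart} that a Lorentzian spectrum leaves more cavities with measurable power at late times.

Finally, for one port the coupling enters the limit laws only through $P_0$. This is no longer true for two ports. Take $\beta=1$, $M=2$ and $c=d$, so that $|m|=|(Uu)_c|^2$.

For matched ports $\rho=0$, and $UU^T=U^2$ follows the circular orthogonal ensemble. We may write it as $\mathcal W\mathcal W^T$ with $\mathcal W$ Haar unitary. Then $\mathcal W^{-1}U$ is real orthogonal, $Uu$ is uniform on the complex sphere, and $|m|$ is uniform on $[0,1]$. For $X=0$ and $R=r\cdot1$ with $r\to0$, dominated convergence gives $U\to-i$ in probability, and $|m|$ has the arcsine distribution.

The ratio $\langle|m|^2\rangle\langle|m|^6\rangle/\langle|m|^4\rangle^2$ is $25/21$ in the first case and $198/175$ in the second. By Eq.~\eqref{cumulants} it is a factor of $\kappa_1\kappa_3/\kappa_2^2$, which is unchanged by rescaling $\tau$ or the power. No such rescaling can make the two crossovers coincide.

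\section{Conclusions}

We have determined the long time response of a single lossless cavity in the RCM, for any fixed number of ports and any coupling. Self-averaging ends when only a few modes in the pulse band survive, and the signal is then a Poisson shot noise. Afterwards the tails of the pulse spectrum decide the outcome, which is a stretched exponential for Gaussian tails and a steeper power law for algebraic tails.

These results concern the stationary model \eqref{xi}. They apply to a physical cavity while absorption is negligible and the dominant modes remain in a band where the mode density and radiation impedance are nearly constant. A model truncated to finitely many modes does end in an exponential decay, but its final rate depends on the truncation.

\appendix

\section{Finding the Symmetry of $\xi$ and the Distribution of $\xi_n$}\label{app:xi}

We use the following standard facts for $\beta=1,2$ \cite{Forrester}. The eigenphases of the circular ensemble of size $n$, scaled to unit density, converge to the sine process. The number of levels in an interval of length $x$ has variance at most $Cx$, uniformly in $n$. The eigenvector matrix is Haar orthogonal or unitary and independent of the eigenphases. The Cayley transform $A$ has density proportional to $\det(1+A^2)^{-\beta(n-1)/2-1}$. The sine process is simple and stationary, has a bounded pair correlation function, and is mixing (see also Ref.~\cite{AS}). Scalar versions of the construction and symmetry below appear in Refs.~\cite{AW,NV}.

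\emph{Existence.} Let $\mathcal N(x)$ be the distribution function, vanishing at zero, of the matrix measure $\sum_jw_jw_j^\dagger\delta_{E_j}-dx$. Then $\langle\|\mathcal N(x)\|^2\rangle\le C|x|$, so $\int_{|x|>1}\|\mathcal N(x)\|x^{-2}dx$ is almost surely finite. The levels with their independent marks are ergodic, and hence $\mathcal N(x)/x\to0$.

Integration by parts now shows that Eq.~\eqref{xi} converges locally uniformly and is unaffected by shifting the cutoff. Thus $\xi$ is stationary and ergodic. It also shows that, on a fixed compact set of $\omega$, the supremum of the contribution from $|E_j|>L$ has mean $O(L^{-1/2})$.

\emph{Circular approximation.} Let $\mathcal U$ belong to the circular ensemble of size $n$, with eigenvalues $e^{2\pi iE_j/n}$. Let $e_j$ consist of the first $M$ components of its $j$th unit eigenvector, and put $z=e^{2\pi i\omega/n}$. The $M\times M$ corner of $i(\mathcal U+z)(\mathcal U-z)^{-1}$ is
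\begin{equation}\label{circ}
\xi^{[n]}(\omega)=\sum_{j=1}^ne_je_j^\dagger\cot\frac{\pi(E_j-\omega)}n .
\end{equation}
This has the form \eqref{xi}, with periodically repeated levels and $w_j=\sqrt n\,e_j$.

Any fixed number of these $w_j$ converge to independent Gaussian vectors. The matrices $w_jw_j^\dagger-1$ are exchangeable, have bounded variance and sum to zero over a period. They are therefore negatively correlated, and the bound on $\mathcal N$ holds uniformly in $n$. So does the tail estimate above. It follows that $\xi^{[n]}$ converges in distribution to $\xi$, jointly with its levels, residues and regular parts.

\emph{Rotation.} Split $\mathcal U$ into blocks of sizes $M$ and $n-M$. The Schur complement formula gives
\[
(\xi^{[n]}-i)(\xi^{[n]}+i)^{-1}=z\big[\mathcal U_{11}-\mathcal U_{12}(\mathcal U_{22}-z)^{-1}\mathcal U_{21}\big]^{-1}.
\]
The substitution $\mathcal U\to J\mathcal UJ$, with $J=\operatorname{diag}(e^{-i\theta}1_M,1_{n-M})$, preserves the ensemble and multiplies this expression by $e^{2i\theta}$. Letting $n\to\infty$ in the upper half-plane proves the invariance under Eq.~\eqref{rot}.

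\emph{Background.} Condition on a level $E_j=0$ and on its eigenvector. On the orthogonal complement, $\mathcal U$ follows the circular ensemble of size $k=n-1$ weighted by $|\det(1-\mathcal U)|^\beta$. Its Cayley transform $A_k$ has density proportional to $\det(1+A_k^2)^{-\beta k/2-1}$.

This family is preserved on taking corners, by an argument of Hua \cite{Hua}. If $A_k$ has corner $A_{k-1}$ and last column $(q,q_0)$, then
\[
\det(1+A_k^2)=\det(1+A_{k-1}^2)\,\big|q_0+i-q^\dagger(A_{k-1}+i)^{-1}q\big|^2 .
\]
The number inside the modulus has imaginary part $1+q^\dagger(1+A_{k-1}^2)^{-1}q$. Integrating over $q_0$ and substituting $q=(1+A_{k-1}^2)^{1/2}q'$ leaves a constant times the Jacobian $\det(1+A_{k-1}^2)^{\beta/2}$, as required. Thus $A_M$ has the density \eqref{palm}.

The projections of the first $M$ basis vectors on the complement have Gram matrix $1-e_je_j^\dagger$. The regular part of Eq.~\eqref{circ} at $E_j$ is consequently distributed as $(1-e_je_j^\dagger)^{1/2}A_M(1-e_je_j^\dagger)^{1/2}$, and $e_j\to0$ in probability. Level averages of bounded continuous functions pass to the limit, because the level counts have bounded second moments. This proves Eq.~\eqref{palm}.

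\section{Finding the Poles Near the Real Axis}\label{app:poles}

\emph{One weak pole.} Let $G(\omega)$ be analytic and invertible on $|\omega-E|\le r$, with $\|G\|\le b$. Let $v\ne0$ satisfy $\eta=b|v|^2/r\le1/8$. The Sherman--Morrison formula reads
\begin{equation}\label{SM}
\Big[G^{-1}+\frac{vv^\dagger}{E-\omega}\Big]^{-1}=G+\frac{Gvv^\dagger G}{\omega-E-v^\dagger Gv}.
\end{equation}
By Rouch\'e's theorem the denominator has exactly one zero $\omega_*$ in the disc, and $|\omega_*-E|\le\eta r$. Cauchy's estimate gives $\|G'\|\le2b/r$ for $|\omega-E|\le r/2$. The derivative of the denominator at $\omega_*$ is thus within $2\eta$ of one, and
\begin{equation}\label{pert}
\omega_*=E+v^\dagger G(E)v+O(\eta b|v|^2),\qquad
\text{residue}=G(E)vv^\dagger G(E)+O(\eta b^2|v|^2).
\end{equation}
After the pole is subtracted, Eq.~\eqref{SM} is bounded by $2b$ on the boundary circle, and hence throughout the disc.

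For a $\Lambda$-clean level, Schwarz's lemma gives
\begin{equation}\label{schwarz}
\|\xi_n(\omega)-\xi_n(E_n)\|\le2\Lambda^2|\omega-E_n|,\qquad|\omega-E_n|\le1/\Lambda .
\end{equation}
Also $\|(\xi_n(E_n)+B)^{-1}\|\le\|R\|$, since $\operatorname{Im}B=R^{-1}$. For a regular level and small $g$ we may therefore take $G=(\xi_n+B)^{-1}$, $v=w_n/\sqrt\pi$, $r=g^{0.1}$ and $b=2\|R\|$. Then $\eta=O(g^{0.85})$, and Eqs.~\eqref{S} and \eqref{pert} give Eqs.~\eqref{pole} and \eqref{poledata}. The pole lies below the real axis because $\|S\|\le1$ on and above it.

\emph{Most levels are clean.} The level probability of a neighbor within $2/\Lambda$ is $O(1/\Lambda)$. If there is none, then for $|\omega-E_n|\le1/\Lambda$,
\[
\|\xi_n(\omega)-\xi_n(E_n)\|\le\frac{2}{\pi\Lambda}\sum_{|E_k-E_n|>2/\Lambda}\frac{|w_k|^2}{(E_k-E_n)^2}.
\]
The right side has bounded level average. So does $\|\xi_n(E_n)\|$, because $\det(1+A^2)^{\beta/2}$ is integrable under Eq.~\eqref{palm}. Markov's inequality gives
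\begin{equation}\label{clean}
{\Pr}_{\rm lev}(\text{level }n\text{ is not }\Lambda\text{-clean})\le C/\Lambda .
\end{equation}
This event is independent of $w_n$.

We now prove Eq.~\eqref{exceptional}, at $E=0$ by stationarity. Any singularity close to the real axis makes the phase of $S_0$ wind quickly. Quick winding appears as a weakly coupled level of a rotated reactance, whose statistics we know. The three steps below make this precise.

\emph{Step 1: slow winding implies a bounded $S$.} The function $\det S_0$ is meromorphic, bounded by one in the upper half-plane, and of unit modulus on the real axis. It is therefore a constant times $e^{it_0\omega}$, with $t_0\ge0$, times a Blaschke product \cite{Garnett}. If its poles are $z_k$, with $\Gamma_k=-\operatorname{Im}z_k>0$, then
\[
Q(E)=\frac{d}{dE}\arg\det S_0=t_0+\sum_k\frac{2\Gamma_k}{|E-z_k|^2}.
\]
Choose $c_0<1$ with $e^{5c_0}\|\rho\|<1$, and let $\Omega$ be the event $\int_{-4g}^{4g}Q\,dE\ge c_0$.

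Outside $\Omega$ there is no pole with $|z_k|\le2g$, since it would contribute at least $\pi$ to the integral. Hence $|\omega-z_k|\ge|E-z_k|/3$ whenever $|\omega|,|E|\le g$. For such $\omega$ in the lower half-plane,
\[
\ln|\det S_0(\omega)|=t_0|\operatorname{Im}\omega|+\frac12\sum_k\ln\Big(1+\frac{4\Gamma_k|\operatorname{Im}\omega|}{|\omega-z_k|^2}\Big)\le9gQ(E).
\]
Averaging over $E\in[-g,g]$ bounds this by $5c_0$. In the lower half-plane $S_0(\omega)=[S_0(\bar\omega)^\dagger]^{-1}$ has all its singular values at least one, so $\|S_0\|\le|\det S_0|\le e^{5c_0}$. By Eqs.~\eqref{S} and \eqref{mobius}, $S$ is analytic and bounded by a constant $C_0$ on $|\omega|\le g$. The origin can thus be exceptional only on $\Omega$.

\emph{Step 2: quick winding produces weak levels.} The eigenphases $\varphi_j(E)$ of $S_0$ can be chosen real analytic \cite{Kato}, and $\sum_j\varphi_j'=Q$. The eigenvalues of $\xi^\theta$ are $-\cot(\varphi_j/2+\theta)$. So $\xi^\theta$ has a level wherever $\varphi_j+2\theta\in2\pi\mathbb Z$. Almost surely, for almost every $\theta$, its residue has rank one, and then $|w|^2=2\pi/\varphi_j'$.

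Call such a level \emph{weak} if it lies in $[-4g,4g]$ and $|w|^2\le C_1g$, where $C_1=32\pi M/c_0$. Let $n(\theta)$ count the weak levels of $\xi^\theta$. The parts of the curves with $\varphi_j'<c_0/(16Mg)$ contribute at most $c_0/2$ to $\int Q\,dE$. Changing variables from $E$ to $\theta$ on the other parts gives
\begin{equation}\label{count}
\int_0^\pi n(\theta)\,d\theta\ge c_0/4\qquad\text{on }\Omega .
\end{equation}
By rotation invariance $\langle n(\theta)\rangle=8g\Pr(|w|^2\le C_1g)\le Cg^{1+a}$. Hence $\Pr(\Omega)\le Cg^{1+a}$.

Put $\Lambda=g^{-\kappa}$. Let $\Omega'$ be the part of $\Omega$ on which, for almost every $\theta$, no weak level of $\xi^\theta$ is $\Lambda$-clean. On $\Omega'$, Eq.~\eqref{count} holds for the count of weak levels that are not clean. Equation~\eqref{clean} then gives $\Pr(\Omega')\le Cg^{1+a}/\Lambda$.

\emph{Step 3: undoing the rotation.} On $\Omega\setminus\Omega'$, some $\xi^{\theta_0}$ has a weak, $\Lambda$-clean level, say level $n$. With $\mu_\theta=\cot\theta$,
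\[
\xi^{\theta_0+\theta}=-\mu_\theta-(1+\mu_\theta^2)(\xi^{\theta_0}-\mu_\theta)^{-1}.
\]
Outside a set of $\theta\in(0,\pi)$ of measure $C/\Lambda$, we have $|\mu_\theta|\le\Lambda$, and $\mu_\theta$ is at least $1/\Lambda$ from the spectrum of $\xi_n^{\theta_0}(E_n)$. By Eq.~\eqref{schwarz} we can then use Eq.~\eqref{SM} with $G=(\xi_n^{\theta_0}-\mu_\theta)^{-1}$, $r=1/(4\Lambda^3)$ and $b=2\Lambda$.

It follows that $\xi^{\theta_0+\theta}$ has a level within $O(\Lambda g)$ of the origin, with $|w|^2\le C\Lambda^4g$. Its regular part is bounded by $C\Lambda^3$ on a disc of radius $r/2$ around it. For small $g$ this level is regular and lies within $g^{1/2}$ of the origin.

The event $\Omega\setminus\Omega'$ is unchanged by rotations. The probability that it occurs while $\xi^\theta$ has no regular level within $g^{1/2}$ of the origin is therefore independent of $\theta$. Averaging over $\theta$ bounds this probability by $C\Pr(\Omega)/\Lambda$. Adding $\Pr(\Omega')$ proves Eq.~\eqref{exceptional}.

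\section{Finding the Poisson Limit}\label{app:poisson}

Consider the points
\begin{equation}\label{raw}
\big(E_n/\ell,\ \sqrt T\,w_n,\ \xi_n(E_n),\ e^{iTE_n}\big).
\end{equation}
We show that they converge to a Poisson process. Its intensity is the product of $dx$, of $\ell T^{-a}(\beta/2\pi)^a$ times Lebesgue measure, of the distribution \eqref{palm}, and of a uniform phase. Note that $\ell T^{-a}$ is constant. Let $\Phi\ge0$ be a continuous test function of compact support, vanishing when $\sqrt T|w|>L$.

\emph{Decoupling.} Call $n$ selected if $\sqrt T|w_n|\le L$. This has probability $q=O(1/\ell)$. Take independent copies $\tilde w_n$. Set $w_n'=\tilde w_n$ if $n$ is selected or $\sqrt T|\tilde w_n|\le L$, and $w_n'=w_n$ otherwise. Whether or not $n$ is selected, $w_n'$ is standard Gaussian. The sequence $w'$ is thus independent of the selection and of the selected vectors, and $\Pr(w_n'\ne w_n)\le2q$.

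Let $\xi'$ be built from $w'$. Given the levels, $\xi_n(E_n)-\xi_n'(E_n)$ is a sum over $k\ne n$ of independent centered terms. Its variance is at most $C\sqrt q\sum_{k\ne n}(E_k-E_n)^{-2}$, and the last sum is almost surely finite. The difference therefore tends to zero in level probability. It is independent of $w_n$, and the mean number of selected levels with $E_n/\ell$ in a bounded interval is bounded. Hence replacing $\xi_n$ by $\xi_n'$ changes $\sum_n\Phi$ by an amount whose mean modulus tends to zero.

Given the levels and $w'$, the terms of the new sum are independent. The conditional mean of $\exp(-\sum_n\Phi)$ is
\begin{equation}\label{product}
\prod_n\Big[1-\ell^{-1}\Psi_T\big(E_n/\ell,\xi_n'(E_n),e^{iTE_n}\big)\Big],
\end{equation}
where $\Psi_T$ is $\ell$ times the average of $1-e^{-\Phi}$ over $w$. These functions have a common compact support. They converge uniformly to $\Psi=\ell T^{-a}(\beta/2\pi)^a\int(1-e^{-\Phi})\,d(\sqrt Tw)$.

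\emph{Averaging.} It remains to show that $\ell^{-1}\sum_n\Psi$ converges in probability to the integral of $\Psi$ over $x$, $A$ and the phase. By uniform approximation it suffices to treat
\[
\frac1\ell\sum_{E_n/\ell\in I}\Upsilon\big(\xi_n'(E_n)\big)e^{ikTE_n},
\]
with $I$ a bounded interval, $\Upsilon$ bounded and continuous, and $k$ an integer. The joint distribution of the levels and $w'$ does not depend on $T$. For $k=0$ the claim is therefore the ergodic theorem.

For $k\ne0$, split the frequency range into blocks of fixed length $L'$. By stationarity all block sums have the same mean square. The diagonal terms contribute at most $L'\sup|\Upsilon|^2$. The other terms give the Fourier transform, at $kT$, of a finite complex measure in the level difference. This measure is absolutely continuous, since the pair correlation function is bounded, so its transform tends to zero by the Riemann--Lebesgue lemma. The mean modulus of the full expression is thus at most $C/\sqrt{L'}+o(1)$, and $L'$ is arbitrary. Equation~\eqref{product} consequently converges in probability to the Laplace functional of the stated Poisson process.

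\emph{Change of variables.} For $w_n\ne0$, the point $(x_n,y_n,m_n)$ is a continuous function of the point \eqref{raw}, and this function does not depend on $T$. Bounds on $y_n$ and $\|\xi_n(E_n)\|$ imply a bound on $\sqrt T|w_n|$. By Eq.~\eqref{polar} and the finiteness of $P_0$, the mean number of levels with bounded $(x_n,y_n)$ and $\|\xi_n(E_n)\|>L$ tends to zero as $L\to\infty$, uniformly in $T$. The Poisson limit therefore carries over to $(x_n,y_n,m_n)$, and Eq.~\eqref{polar} identifies its intensity as Eq.~\eqref{poisson}.

\end{document}
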